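\documentclass{article}

\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title{A short proof of the branching rule for level-zero extremal weight modules from $U_q(\hsl_{n+1})$ to $U_q(\hsl_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakaoka proved that the extremal weight module of a multiple of a level-zero fundamental weight restricts from $U_q(\hsl_{n+1})$ to $U_q(\hsl_n)$ as an explicit direct sum of extremal weight modules. We give a short proof of this theorem. The original proof depends on semi-infinite Lakshmibai--Seshadri paths, a graded character formula and the branching rule for Macdonald polynomials. We replace all three by the Poincar\'e--Birkhoff--Witt theorem at $q=1$ and Nakayama's lemma. The method also recovers the two extreme components of the restriction for an arbitrary level-zero dominant weight.
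\end{abstract}

\tableofcontents

\section{Introduction}

Kashiwara \cite{Kas1} attached to each integral weight $\lambda$ of a quantum affine algebra an integrable module $V(\lambda)$, called the \textit{extremal weight module}. For $\lambda$ of level zero, it is a quantum Weyl module in the sense of Chari--Pressley \cite{CP} (see \cite[Section 2.8]{Nj}), and it embeds in a tensor product of fundamental modules by Nakajima \cite{Nj} and Beck--Nakajima \cite{BN}. Nakaoka \cite{Nk} studied the restriction of these modules along the embeddings
\[
\Psi_\varepsilon:U_q(\hsl_n)\to U_q(\hsl_{n+1})\qquad(n\ge2,\ \varepsilon=\pm1),
\]
which come from contracting an edge of the Dynkin diagram \cite{Li}. The purpose of this paper is to simplify the proof of the resulting \textit{branching rule}.

To state the results, put $\K=\Q(q)$ and mark objects attached to $\hsl_{n+1}$ with a breve. Let $\lambda=\sum_{i=1}^nm_i\breve\varpi_i$ with all $m_i\ge0$, let $m=\sum_im_i$, and let $\tilde h=\sum_{i=1}^ni\breve\alpha_i^\vee$. We will see in Section \ref{sec:emb} that $\Psi_\varepsilon^*V(\lambda)$ is the direct sum of the submodules
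\[
M_{p,\varepsilon}(\lambda)=\{v\in V(\lambda)\mid q^{\tilde h}v=q^{\langle\tilde h,\lambda\rangle-(n+1)p}v\}\qquad(0\le p\le m).
\]
Let $R_k=\K[z_1^{\pm1},\ldots,z_k^{\pm1}]^{\mathfrak S_k}$, with $R_0=\K$. We regard it as a $U_q(\hsl_n)$-module on which all $E_j,F_j$ act by zero and a homogeneous element of degree $l$ has weight $l\delta$. The main theorem of \cite{Nk} reads as follows.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:A}
For $m\ge1$ and $\varepsilon=\pm1$, there is an isomorphism of $U_q(\hsl_n)$-modules
\[
\Psi_\varepsilon^*V(m\breve\varpi_i)\cong
\begin{cases}
\bigoplus_{p=0}^mR_p\otimes V((m-p)\varpi_1)&(i=1),\\
\bigoplus_{p=0}^mV(p\varpi_{i-1}+(m-p)\varpi_i)&(2\le i\le n-1),\\
\bigoplus_{p=0}^mR_{m-p}\otimes V(p\varpi_{n-1})&(i=n),
\end{cases}
\]
in which the $p$-th summand corresponds to $M_{p,\varepsilon}(m\breve\varpi_i)$.
\end{theorem}

The companion theorem of \cite{Nk} follows by the same method.

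\begin{theorem}[= Theorem \ref{thm:ext}]\label{thm:B}
For every $\lambda$ as above,
\[
M_{0,\varepsilon}(\lambda)\cong V\Bigl(\sum_{i=1}^{n-1}m_i\varpi_i\Bigr)\otimes R_{m_n},\qquad
M_{m,\varepsilon}(\lambda)\cong R_{m_1}\otimes V\Bigl(\sum_{i=1}^{n-1}m_{i+1}\varpi_i\Bigr).
\]
\end{theorem}

The only earlier proof we know is the one in \cite{Nk}. It first bounds the Demazure part of $M_{p,\varepsilon}$ from below by means of a projection between tensor products. It then shows that the bound is attained by computing a graded character. That computation uses the character formula of Naito--Sagaki \cite{NS}, which rests on the semi-infinite path model \cite{INS}, and the branching rule for Macdonald polynomials \cite{Mac}.

Our point is that the character need not be known. An upper bound is enough, and for an upper bound it suffices to find generators. By Nakayama's lemma this can be done at $q=1$. There $\Psi_\varepsilon$ becomes the corner inclusion $\fsl_n[t]\subset\fsl_{n+1}[t]$, and the generators are read off from the Poincar\'e--Birkhoff--Witt (PBW) theorem (Proposition \ref{prop:upper}). Two further shortcuts help. Power sums replace the Littlewood--Richardson coefficients used in \cite{Nk} for $i=1,n$, and two involutions reduce its six cases to the two with $\varepsilon=1$ and $i<n$.

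The projection, the vector giving the lower bound, and the plan of comparing dimensions in a Demazure submodule are Nakaoka's. We prove here all that we need about them. Specializing quantum Weyl modules at $q=1$ goes back to \cite{CP}. The PBW ordering with the last matrix row on the right is that of Chari--Loktev \cite{CL}, who used it to filter local Weyl modules of $\fsl_{n+1}[t]$ over $\fsl_n[t]$. For the top component of such restrictions, see also Fourier \cite{Fou}. Apart from textbook facts, the proof of Theorem \ref{thm:A} quotes only the irreducibility of $V(\varpi_i)$ and the embedding theorem of Beck--Nakajima (Theorem \ref{thm:BN}). The proof in \cite{Nk} also relies on these papers of Kashiwara and Beck--Nakajima.

Section 2 recalls the tensor product realization of $V(\lambda)$. Section 3 sets up the restricted module, the projection and the specialization. Section 4 proves the two theorems.

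\section{Level-zero extremal weight modules}

\subsection{Quantum affine algebras and extremal vectors}

Let $N\ge2$. The $\K$-algebra $U_q(\hsl_N)$ has the usual generators $E_j,F_j$ $(j\in\Z/N\Z)$ and $q^h$ $(h\in\bigoplus_j\Z\alpha_j^\vee\oplus\Z d)$. We put $K_j=q^{\alpha_j^\vee}$ and use the coproduct
\[
\Delta(q^h)=q^h\otimes q^h,\quad \Delta(E_j)=E_j\otimes K_j^{-1}+1\otimes E_j,\quad \Delta(F_j)=F_j\otimes1+K_j\otimes F_j.
\]
The null root is $\delta$. The level-zero fundamental weights are $\varpi_i=\Lambda_i-\Lambda_0$ $(1\le i<N)$, with $\langle d,\varpi_i\rangle=0$, and we set $\varpi_0=0$.

A vector $v$ of weight $\mu$ in an integrable module is \textit{$j$-extremal} if $E_jv=0$ or $F_jv=0$. We then put $S_jv=F_j^{(\langle\alpha_j^\vee,\mu\rangle)}v$ or $S_jv=E_j^{(-\langle\alpha_j^\vee,\mu\rangle)}v$, respectively. The vector $v$ is \textit{extremal} if all the vectors $S_{j_1}\cdots S_{j_r}v$ are $j$-extremal for every $j$. The module $V(\lambda)$ is the universal integrable module generated by an extremal vector $u_\lambda$ of weight $\lambda$. It follows from this definition that $V(w\lambda)\cong V(\lambda)$ for $w$ in the Weyl group, and that $V(\lambda+l\delta)$ is $V(\lambda)$ with all weights shifted by $l\delta$.

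The \textit{Demazure submodule} $V^-(\lambda)$ is the span of the vectors $F_{j_1}\cdots F_{j_r}u_\lambda$. Its weight spaces are finite-dimensional, since only finitely many words in the $F_j$ have a given weight.

\subsection{The tensor product realization}

For $0\le i\le N$, let $X_i$ be the free $\K[z^{\pm1}]$-module with basis $x_J$, where $J$ runs over the $i$-element subsets of $\{1,\ldots,N\}$. Read the elements of $J$ modulo $N$, and let $U_q(\hsl_N)$ act as follows.
\begin{itemize}
\item $F_j$ replaces $j$ by $j+1$ in $J$, and $E_j$ replaces $j+1$ by $j$. The result is zero if the element to be removed is absent or the element to be inserted is present. In addition, $F_0$ multiplies by $z^{-1}$ and $E_0$ multiplies by $z$.
\item $K_j$ and $q^d$ multiply $z^kx_J$ by $q^{|J\cap\{j\}|-|J\cap\{j+1\}|}$ and $q^k$, respectively.
\end{itemize}
Thus $X_0\cong X_N\cong R_1$. For $0<i<N$, the module $X_i$ is generated by the extremal vector $x_{\{1,\ldots,i\}}$. Since $V(\varpi_i)$ is irreducible \cite[Section 5]{Kas2}, we have $X_i\cong V(\varpi_i)$.

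Let $\lambda=\varpi_{i_1}+\cdots+\varpi_{i_m}$ with $0<i_1\le\cdots\le i_m<N$, and put $X_\lambda=X_{i_1}\otimes\cdots\otimes X_{i_m}$. Let $z_a$ denote multiplication by $z$ in the $a$-th factor, and let $\theta=z_1\cdots z_m$. These operators commute with all $E_j$ and $F_j$.

The \textit{content} of a basis tensor $z_1^{k_1}\cdots z_m^{k_m}x_{J_1}\otimes\cdots\otimes x_{J_m}$ is $(\nu_1,\ldots,\nu_N)$, where $\nu_s$ counts the sets $J_a$ that contain $s$. Since $\sum_s\nu_s$ is fixed, the weight determines the content. Note that
\begin{equation}\label{eq:box}
0\le\nu_s\le m\qquad(1\le s\le N).
\end{equation}
Note also that $E_j$ and $F_j$ act on a basis tensor by summing over the factors in which the replacement is possible, with powers of $q$ as coefficients. Hence no cancellation occurs when a word in these operators is applied to a basis tensor.

\begin{theorem}[{\cite[Corollary 4.15 and Proposition 4.10]{BN}}]\label{thm:BN}
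\leavevmode
\begin{enumerate}
\item There is an injective homomorphism $V(\lambda)\to X_\lambda$ with $u_\lambda\mapsto x_{\{1,\ldots,i_1\}}\otimes\cdots\otimes x_{\{1,\ldots,i_m\}}$.
\item Regard $V(\lambda)$ as a submodule of $X_\lambda$. If $f\in\K[z_1^{-1},\ldots,z_m^{-1}]$ is symmetric in $z_a,z_b$ whenever $i_a=i_b$, then $fu_\lambda\in V^-(\lambda)$.
\end{enumerate}
\end{theorem}

In \cite{BN}, part (2) is stated for products of Schur polynomials, which span the space of such $f$. From now on we identify $V(\lambda)$ with its image in $X_\lambda$.

\begin{lemma}\label{lem:union}
The space $V^-(\lambda)$ is stable under every $f$ as in Theorem \ref{thm:BN}(2). The module $V(\lambda)$ is the increasing union of the spaces $\theta^kV^-(\lambda)$ for $k\ge0$.
\end{lemma}

\begin{proof}
The first claim holds because $f$ commutes with the $F_j$. Taking $f=\theta^{-1}$ shows that the union is increasing. For the rest we may assume $m>0$.

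Let $u'=\bigotimes_ax_{J_a}$, where $J_a$ is obtained from $\{1,\ldots,i_a\}$ by replacing $1$ by $N$. Up to a scalar, $u'$ is the extremal vector attached to the transposition $(1\;N)$ in the irreducible $U_q(\fsl_N)$-module generated by $u_\lambda$. So $u'$ lies in $V^-(\lambda)$ and generates $V(\lambda)$. Now $E_0^mu_\lambda$ is a nonzero multiple of $\theta u'$. Hence $\theta V(\lambda)\subset V(\lambda)$, and the union is contained in $V(\lambda)$.

We have $E_ju_\lambda=0$ for $j\neq0$. As $F_0u_\lambda=0$, we also have $E_0u_\lambda\in\K F_0^{m-1}E_0^mu_\lambda\subset\theta V^-(\lambda)$. Moving $E_j$ past the $F_k$ gives $E_jV^-(\lambda)\subset\theta V^-(\lambda)$ for all $j$. So the union is a submodule containing $u_\lambda$.
\end{proof}

\section{The $U_q(\hsl_n)$-module $\Psi_\varepsilon^*V(\lambda)$}

In this section $\lambda=\breve\varpi_{i_1}+\cdots+\breve\varpi_{i_m}$ with $1\le i_1\le\cdots\le i_m\le n$. We write $\U=U_q(\hsl_n)$, and $\U^-$ for its subalgebra generated by the $F_j$.

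\subsection{The embedding and a direct sum decomposition}\label{sec:emb}

The homomorphism $\Psi_\varepsilon$ of \cite{Li,Nk} sends $E_j,F_j,K_j$ to $\breve E_j,\breve F_j,\breve K_j$ for $1\le j<n$. It sends $K_0$ to $\breve K_0\breve K_n$ and $q^d$ to $q^{\breve d}$, and
\begin{align*}
\Psi_1(E_0)&=\breve E_n\breve E_0-q^{-1}\breve E_0\breve E_n,&\Psi_1(F_0)&=\breve F_0\breve F_n-q\breve F_n\breve F_0,\\
\Psi_{-1}(E_0)&=\breve E_0\breve E_n-q^{-1}\breve E_n\breve E_0,&\Psi_{-1}(F_0)&=\breve F_n\breve F_0-q\breve F_0\breve F_n.
\end{align*}

Call the last entry $\nu_{n+1}$ of the content the \textit{degree}, and write $A[p]$ for the part of degree $p$ of a graded space $A$. The operators $\breve E_0,\breve F_n$ raise the degree by one, $\breve E_n,\breve F_0$ lower it by one, and the other generators preserve it. So $\Psi_\varepsilon(\U)$ preserves the degree. The element $q^{\tilde h}$ acts on $x_J\in\breve X_i$ by $q^{i}$ if $n+1\notin J$, and by $q^{i-(n+1)}$ otherwise. Therefore
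\[
M_{p,\varepsilon}(\lambda)=V(\lambda)[p],\qquad \Psi_\varepsilon^*V(\lambda)=\bigoplus_{p=0}^mM_{p,\varepsilon}(\lambda).
\]

For a weight $\mu=\sum_ic_i\varpi_i$ of $\hsl_N$, put $\mu^*=\sum_ic_i\varpi_{N-i}$. It is conjugate to $-\mu$ under the Weyl group.

\begin{lemma}\label{lem:sym}
Suppose that $M_{p,1}(\lambda)\cong R_k\otimes V(\mu)$. Then, for both signs $\varepsilon$,
\[
M_{p,\varepsilon}(\lambda)\cong R_k\otimes V(\mu),\qquad M_{m-p,\varepsilon}(\lambda^*)\cong R_k\otimes V(\mu^*).
\]
\end{lemma}

\begin{proof}
We use two involutions of each of the two algebras. The ring automorphism $\iota$ fixes $E_j,F_j$ and inverts $q$ and $q^h$. The $\K$-algebra automorphism $\omega$ exchanges $E_j$ with $F_j$ and inverts $q^h$. Both pull-backs preserve extremal vectors; $\iota^*$ preserves weights and $\omega^*$ negates them. Hence $\iota^*V(\mu)\cong V(\mu)$ and $\omega^*V(\mu)\cong V(\mu^*)$, and likewise for $\lambda$. These isomorphisms persist after tensoring with $R_k$, because $R_k\otimes V(\mu)$ is a direct sum of modules $V(\mu+l\delta)$ with multiplicities invariant under $l\mapsto-l$.

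Let $\tau$ be the automorphism of $\U$ that multiplies $E_0$ by $-q$ and $F_0$ by $-q^{-1}$, and fixes the other generators. It does not change the isomorphism class of a weight module, as one sees by rescaling each weight space $\nu$ by $(-q)^{\langle d,\nu\rangle}$. The formulas for $\Psi_\varepsilon$ give
\[
\iota\circ\Psi_1=\Psi_{-1}\circ\tau\circ\iota,\qquad\omega\circ\Psi_1=\Psi_1\circ\tau\circ\omega.
\]
The first identity yields $M_{p,-1}(\lambda)\cong\iota^*M_{p,1}(\lambda)$. Since $\langle\tilde h,\lambda+\lambda^*\rangle=(n+1)m$, the second yields $M_{m-p,1}(\lambda^*)\cong\omega^*M_{p,1}(\lambda)$. The lemma follows.
\end{proof}

We may thus work with $\varepsilon=1$. From now on $\U$ acts through $\Psi=\Psi_1$, and we write
\[
M_p=V(\lambda)[p],\qquad M_p^-=V^-(\lambda)[p].
\]

\subsection{A projection}

For $0\le p\le m$, define a linear map
\[
\pi_p:\breve X_\lambda[p]\to X_{i_1-1}\otimes\cdots\otimes X_{i_p-1}\otimes X_{i_{p+1}}\otimes\cdots\otimes X_{i_m}
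\]
as follows. It kills a basis tensor $z_1^{k_1}\cdots z_m^{k_m}x_{J_1}\otimes\cdots\otimes x_{J_m}$ unless the $p$ sets containing $n+1$ are $J_1,\ldots,J_p$. In that case it deletes $n+1$ from these sets and multiplies the tensor by $(-q)^{k_1+\cdots+k_p}$.

\begin{lemma}\label{lem:proj}
The map $\pi_p$ is $\U$-linear.
\end{lemma}

\begin{proof}
Only $E_0$ and $F_0$ need to be checked. Let $m=1$. In degree $0$ they act as $\breve E_n\breve E_0$ and $\breve F_0\breve F_n$. These operators replace $1$ by $n$ and $n$ by $1$, with factors $z$ and $z^{-1}$, as required. In degree $1$ they act as $-q^{-1}\breve E_0\breve E_n$ and $-q\breve F_n\breve F_0$. These make the same replacements with factors $-q^{-1}z$ and $-qz^{-1}$, and the scalar in $\pi_1$ compensates for the difference.

For $m>1$, we expand the coproducts using $\langle\breve\alpha_0^\vee,\breve\alpha_n\rangle=\langle\breve\alpha_n^\vee,\breve\alpha_0\rangle=-1$:
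\begin{align*}
\Delta(\Psi(E_0))&=(\Psi\otimes\Psi)(\Delta(E_0))+(q-q^{-1})\,\breve E_n\otimes\breve E_0\breve K_n^{-1},\\
\Delta(\Psi(F_0))&=(\Psi\otimes\Psi)(\Delta(F_0))+(1-q^2)\,\breve F_0\breve K_n\otimes\breve F_n.
\end{align*}
Write $\breve X_\lambda=A\otimes B$, where $B$ is the last factor. Each extra term maps $A[r+1]\otimes B[s-1]$ into $A[r]\otimes B[s]$. So if $A[r+1]\otimes B[s-1]=0$, then the projection of $(A\otimes B)[r+s]$ onto the tensor product of $\U$-modules $A[r]\otimes B[s]$ is $\U$-linear. This applies to $(r,s)=(p,0)$ if $p<m$, and to $(r,s)=(m-1,1)$ if $p=m$. Since $\pi_p$ is this projection followed by $\pi_r\otimes\pi_s$, the lemma follows by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $Z^-$ be a subspace of the target of $\pi_p$ that is a direct sum of finite-dimensional weight spaces. Suppose that
\[
\text{\textup{(a)}}\ \ Z^-\subset\pi_p(M_p^-),\qquad
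\text{\textup{(b)}}\ \ \dim(M_p^-)_\mu\le\dim Z^-_\mu\ \text{ for every weight $\mu$ of $\U$}.
\]
Then $\pi_p$ restricts to an isomorphism of $\U$-modules $M_p\cong\bigcup_{k\ge0}\theta^kZ^-$.
\end{lemma}

\begin{proof}
By (a) and (b), $\pi_p$ maps $M_p^-$ bijectively onto $Z^-$. By Lemma \ref{lem:union}, $M_p$ is the increasing union of the spaces $\theta^kM_p^-$. It remains to note that $\pi_p\theta=(-q)^p\theta\pi_p$.
\end{proof}

\subsection{Specialization at $q=1$}

Let $e_{ab}$ denote the matrix units, and consider the Lie algebras over $\Q$
\[
\breve\fn=\{x(t)\in\fsl_{n+1}[t]\mid x(0)\text{ is strictly lower triangular}\},\qquad\fn=\breve\fn\cap\fsl_n[t],
\]
where $\fsl_n$ is the upper left block. They are the negative nilpotent parts of $\hsl_{n+1}$ and $\hsl_n$. The algebra $\breve\fn$ is generated by $e_{j+1,j}$ $(1\le j\le n)$ and $e_{1,n+1}t$, with the Serre relations as defining relations \cite[Theorems 7.4 and 9.11]{Kac}. The algebra $\fn$ is generated by $e_{j+1,j}$ $(1\le j<n)$ and $e_{1n}t$.

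Let $\mathcal A\subset\K$ be the local ring of functions regular at $q=1$. Let $L$ be the $\mathcal A$-span of the vectors $\breve F_{j_1}\cdots\breve F_{j_r}u_\lambda$. It spans $V^-(\lambda)$ over $\K$, and each of its weight spaces is finitely generated over $\mathcal A$. Put $\bar L=L/(q-1)L$, and let $\bar u$ be the class of $u_\lambda$.

The quantum Serre relations reduce to the classical ones at $q=1$. So $\bar L$ is an $\breve\fn$-module generated by $\bar u$, on which $\breve F_j$ acts as $e_{j+1,j}$ for $j\ne0$, and $\breve F_0$ acts as $e_{1,n+1}t$. For $a\neq b$, the element $e_{ab}t^s$ raises $\nu_a$ by one, lowers $\nu_b$ by one, and lowers the eigenvalue of $\breve d$ by $s$.

\begin{lemma}\label{lem:lift}
Let $(v_\kappa)$ be a family of weight vectors in $L[p]$ whose classes generate $\bar L[p]$ over $U(\fn)$. Then $M_p^-=\sum_\kappa\U^-v_\kappa$.
\end{lemma}

\begin{proof}
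The element $\Psi(F_0)$ preserves $L$ and acts on $\bar L$ as $[e_{1,n+1}t,e_{n+1,n}]=e_{1n}t$. Hence $F_0,\ldots,F_{n-1}$ act on $\bar L$ as the generators of $\fn$. Let $L'$ be the $\mathcal A$-span of the vectors $F_{j_1}\cdots F_{j_r}v_\kappa$. By hypothesis $L[p]=L'+(q-1)L[p]$. Nakayama's lemma, applied in each weight space, gives $L[p]=L'$.
\end{proof}

\section{Branching rule}

\subsection{An upper bound}

Let $\lambda=m\breve\varpi_i$ with $1\le i\le n-1$, and fix $0\le p\le m$. Put $\mu=p\varpi_{i-1}+(m-p)\varpi_i$ and $R_k^-=\K[z_1^{-1},\ldots,z_k^{-1}]^{\mathfrak S_k}$. Using Theorem \ref{thm:BN} for $\mu$, we define a subspace of $X_{i-1}^{\otimes p}\otimes X_i^{\otimes(m-p)}$ by
\[
Z^-=\begin{cases}R_p^-\otimes V^-(\mu)&(i=1),\\ V^-(\mu)&(i\ge2).\end{cases}
\]
Its weight spaces are finite-dimensional.

\begin{proposition}\label{prop:upper}
There is a weight-preserving linear surjection $Z^-\to M_p^-$.
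\end{proposition}

\begin{proof}
\textit{Step 1: the PBW theorem.} Let $\fa\subset\breve\fn$ be the annihilator of $\bar u$. The content of $u_\lambda$ is $(m^i,0^{n+1-i})$, where exponents denote repetition. By \eqref{eq:box}, an element $e_{ab}t^s\in\breve\fn$ with $a\ne b$ lies in $\fa$ whenever $a\le i$ or $b>i$. Hence $\fa$ also contains
\[
(e_{aa}-e_{bb})t^s=[e_{ab}t^s,e_{ba}]\qquad(s\ge1)
\]
whenever $a<b\le i$ or $i<a<b$. In particular it contains $(e_{nn}-e_{n+1,n+1})t^s$, because $i<n$. It follows that
\[
\breve\fn=\fn+\fr+\fa,\qquad\text{where }\ \fr=\operatorname{span}\{e_{n+1,b}t^s\mid b\le i,\ s\ge0\}.
\]
The subalgebra $\fr$ is abelian and raises the degree by one, while $\fn$ preserves the degree. So the PBW theorem gives
\begin{equation}\label{eq:PBW}
\bar L[p]=U(\fn)\,\fr^p\,\bar u,
\end{equation}
where $\fr^p$ is the span of the products of $p$ elements of $\fr$.

\textit{Step 2: generators.} Put $e=e_{n+1,i}$. If $i=1$, then $\fr^p$ is spanned by the products $(et^{\kappa_1})\cdots(et^{\kappa_p})$, where $\kappa$ runs over the partitions with at most $p$ parts.

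If $i\ge2$, we claim that $e^p\bar u$ alone generates $\bar L[p]$. Let $\fb=\fn\cap\fsl_i[t]$, with $\fsl_i$ the upper left block. Then $\fb\subset\fa$ by Step 1, and $[\fb,\fr]\subset\fr$. Moreover $\fr=\Q e+[\fb,e]$, since
\[
[e,e_{ib}t^s]=e_{n+1,b}t^s\quad(b<i,\ s\ge0),\qquad[e,(e_{ii}-e_{11})t^s]=et^s\quad(s\ge1).
\]
Let $Y_k=\fr^ke^{p-k}\bar u$. For $k<p$, $\xi\in\fb$ and $y\in\fr^k$, the Leibniz rule gives
\[
\xi\,y\,e^{p-k}\bar u\equiv(p-k)\,y\,[\xi,e]\,e^{p-k-1}\bar u\pmod{Y_k}.
\]
Hence $Y_{k+1}\subset Y_k+\fb Y_k$. By induction $\fr^p\bar u=Y_p\subset U(\fb)e^p\bar u$, and \eqref{eq:PBW} proves the claim.

We lift these generators to weight vectors of $L$ and apply Lemma \ref{lem:lift}. For $i\ge2$, the $\U^-$-module $M_p^-$ is generated by one vector of weight $\mu$. For $i=1$, it is generated by vectors of weights $\mu-|\kappa|\delta$, one for each $\kappa$. In both cases the generators have content $(m^{i-1},m-p,0^{n-i},p)$.

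\textit{Step 3: extremality.} By \eqref{eq:box}, the $\U$-module $M_p$ is integrable. Suppose that $v\in M_p$ is a weight vector for which $(\nu_1,\ldots,\nu_n)$ is a permutation of $(m^{i-1},m-p,0^{n-i})$. Take any $j$, and read indices modulo $n$. At least one of $\nu_j,\nu_{j+1}$ equals $0$ or $m$, so \eqref{eq:box} forces $E_jv=0$ or $F_jv=0$. The vector $S_jv$ satisfies the same hypothesis, with $\nu_j$ and $\nu_{j+1}$ exchanged. Hence $v$ is extremal for $\U$.

In particular, the generators of Step 2 are extremal. For $i\ge2$, it follows that $M_p^-$ is a quotient of $V^-(\mu)=Z^-$. For $i=1$, it is a quotient of $\bigoplus_\kappa V^-(\mu-|\kappa|\delta)$. This sum is isomorphic to $Z^-$, because the monomial symmetric polynomials form a basis of $R_p^-$ with weights $-|\kappa|\delta$.
\end{proof}

\subsection{Branching rule for $V(m\breve\varpi_i)$}

\begin{theorem}\label{thm:main}
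For $0\le p\le m$ and $\varepsilon=\pm1$, there is an isomorphism of $\U$-modules
\[
M_{p,\varepsilon}(m\breve\varpi_i)\cong
\begin{cases}
R_p\otimes V((m-p)\varpi_1)&(i=1),\\
V(p\varpi_{i-1}+(m-p)\varpi_i)&(2\le i\le n-1),\\
R_{m-p}\otimes V(p\varpi_{n-1})&(i=n).
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sym}, we may assume that $\varepsilon=1$ and $i\le n-1$. We apply Lemma \ref{lem:compare} to the space $Z^-$ above. Condition (b) is Proposition \ref{prop:upper}.

For condition (a), consider $w=\breve F_n^p\breve F_{n-1}^p\cdots\breve F_i^pu_\lambda\in M_p^-$. It involves no $z_a$ and has content $(m^{i-1},m-p,0^{n-i},p)$. So it is a combination of tensors in which $p$ factors equal $x_{\{1,\ldots,i-1,n+1\}}$ and the others equal $x_{\{1,\ldots,i\}}$. Every such tensor occurs in $w$, since there is no cancellation. Hence $\pi_p(w)$ is a nonzero multiple of
\[
x_{\{1,\ldots,i-1\}}^{\otimes p}\otimes x_{\{1,\ldots,i\}}^{\otimes(m-p)}.
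\]
By Lemma \ref{lem:proj}, the space $Y=\pi_p(M_p^-)$ is stable under $\U^-$. Thus $Y$ contains $V^-(\mu)$ if $i\ge2$, and $1\otimes V^-(\mu)$ if $i=1$. This proves (a) for $i\ge2$.

For $i=1$, put $\phi_k=\sum_{a\le p}z_a^{-k}$ and $\psi_k=\sum_{a>p}z_a^{-k}$ for $k\ge1$. By Lemma \ref{lem:union}, $M_p^-$ is stable under $\phi_k+\psi_k$, so $Y$ is stable under $(-q)^{-k}\phi_k+\psi_k$. By the same lemma, $V^-(\mu)$ is stable under $\psi_k$. Therefore $f\otimes V^-(\mu)\subset Y$ implies $\phi_kf\otimes V^-(\mu)\subset Y$. The power sums $\phi_k$ generate $R_p^-$, so (a) holds in this case too.

We conclude that $M_p\cong\bigcup_k\theta^kZ^-$. By Lemma \ref{lem:union}, this union is $V(\mu)$ for $i\ge2$. For $i=1$ it is $R_p\otimes V(\mu)$, since $R_p$ is the increasing union of the spaces $(z_1\cdots z_p)^kR_p^-$.
\end{proof}

Summing over $p$ gives Theorem \ref{thm:A}.

\subsection{The extreme components for an arbitrary weight}

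This last subsection uses one more classical fact, an identity of Garland \cite{Gar} (see \cite[Lemma 1.3]{CP}). Let $x,h,y$ be the standard basis of $\fsl_2$. Define $P_k$ by $\sum_{k\ge0}P_k\zeta^k=\exp(-\sum_{s\ge1}(ht^s)\zeta^s/s)$. Then
\begin{equation}\label{eq:Gar}
(xt)^ky^k\equiv(-1)^k(k!)^2P_k
\end{equation}
modulo the left ideal generated by the elements $xt^s$ with $s\ge1$.

\begin{theorem}\label{thm:ext}
The isomorphisms of Theorem \ref{thm:B} hold for every $\lambda=\sum_{i=1}^nm_i\breve\varpi_i$ with all $m_i\ge0$.
\end{theorem}

\begin{proof}
The order of the two tensor factors is immaterial. So by Lemma \ref{lem:sym} it suffices to treat $M_{0,1}(\lambda)$. Put $\mu=\sum_{i<n}m_i\varpi_i$. The map $\pi_0$ identifies $\breve X_\lambda[0]$ with $X_\mu\otimes X_n^{\otimes m_n}$, and $u_\lambda$ with $u_\mu\otimes1$. We apply Lemma \ref{lem:compare} to $Z^-=V^-(\mu)\otimes R_{m_n}^-$. Condition (a) follows from Theorem \ref{thm:BN}(2).

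For (b), take $x=e_{n,n+1}$, $y=e_{n+1,n}$ and $h=[x,y]$. The algebra $\breve\fn$ is spanned by $\fn$ and its elements $e_{n+1,b}t^s$, $ht^s$ and $e_{a,n+1}t^s$ with $a,b\le n$. The first kind raise the degree and the last kind kill $\bar u$. So the PBW theorem gives $\bar L[0]=U(\fn)\,\Q[P_1,P_2,\ldots]\,\bar u$. For $k>m_n$ we have $y^k\bar u=0$, hence $P_k\bar u=0$ by \eqref{eq:Gar}.

By Lemma \ref{lem:lift}, $M_0^-$ is therefore generated by lifts of the monomials in $P_1,\ldots,P_{m_n}$ applied to $\bar u$. These monomials have the same weights as the monomials in the elementary symmetric polynomials, which form a basis of $R_{m_n}^-$. Each lift has the content of $u_\lambda$, so it equals $fu_\lambda$ for a homogeneous Laurent polynomial $f$ in the $z_a$. It then generates the space $f\cdot(V^-(\mu)\otimes1)$ over $\U^-$. This proves (b), and Lemmas \ref{lem:compare} and \ref{lem:union} give $M_0\cong V(\mu)\otimes R_{m_n}$.
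\end{proof}

\end{document}
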